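# Every nonzero cardinal is the number of composants of a hereditarily indecomposable continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that for every cardinal κ ≥ 1 there is a hereditarily indecomposable Hausdorff continuum with exactly κ composants. This determines the possible numbers of composants of indecomposable continua. The case κ = 1 also yields, in ZFC, continua without non-block points and without shore points.

## 1. Introduction

A *continuum* is a nonempty compact connected Hausdorff space. It is *indecomposable* if it is not the union of two proper subcontinua. It is *hereditarily indecomposable* (HI) if all its subcontinua are indecomposable; equivalently, any two subcontinua that meet are nested. The *composant* of a point is the union of the proper subcontinua containing it. The composants of a nondegenerate indecomposable continuum partition it. How many can there be?

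**Previous results.**

- In the metric case there are always 𝔠 composants (Mazurkiewicz [9]).
- Smith [11] realized 2^μ for every infinite cardinal μ.
- Bellamy [5] constructed indecomposable continua with one and with two composants. Smith [12] showed that every continuum is a retract of such examples, and Anderson [2] found a separable example with one composant.
- Smith [13] constructed an HI continuum with two composants.
- The composants of β[0,∞) ∖ [0,∞) correspond to the near-coherence classes of ultrafilters (see [6]). Their number is finite or 2^𝔠 [4]. It is consistently 1, and by work of Mildenberger [10] it is consistently 2 and consistently 3.

I know of no earlier ZFC example with exactly three composants, and of no example in any model with exactly ℵ₀.

The HI case with one composant has also remained open. The earlier ZFC examples with one composant are obtained by identifying two points, and they are not HI. Anderson [1] proved from Near Coherence of Filters that some continuum has no non-block points. He left open whether this is provable in ZFC, and observed that an HI continuum with one composant would suffice.

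**New results.** The following are theorems of ZFC.

**Theorem A.** *Let κ ≥ 1 be any cardinal, finite or infinite. There is an HI continuum with exactly κ composants. Moreover, every HI continuum is a retract of such a continuum.*

**Theorem B.** *There is a first countable HI continuum of weight ℵ₁ with exactly one composant, all of whose proper subcontinua are metrizable.*

A point p of a continuum X is a *non-block point* if, for some x ≠ p, the subcontinua that contain x and miss p have dense union. It is a *shore point* if any finitely many nonempty open sets are all met by a single subcontinuum missing p. Previously, the existence theorems for these points were known to fail for Hausdorff continua only consistently [1, 3].

**Corollary C.** *There is a nondegenerate HI continuum with no non-block points, and there is a nondegenerate continuum with no shore points.*

**Method.** Parts of our construction resemble the long solenoids of Boroński, Gruenhage and Kozlowski [7]. They lay copies of a continuum end to end, along ℤ or along an ordinal, and feed the result into a solenoidal inverse sequence. The length of the ordinal then prescribes a cardinal invariant, in their case the number of orbits of the homeomorphism group.

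We develop similar operations for HI continua in §3 and use them in a solenoidal inverse sequence in §5. Its "leaves" are coded by sequences of ordinal digits. We iterate the construction along a transfinite system of retractions, as Bellamy did [5]. At each stage fewer leaves are allowed to continue. In the limit, each surviving leaf gives a composant, and all other points form one further composant. A tower of subsets of ℕ leaves one survivor for each point of the ordinal. A Hausdorff gap leaves none.

## 2. Preliminaries

All maps are continuous. We write P ∨ Q for two spaces glued at one specified point. We use the following published theorem.

**Theorem 2.1** (Hart, van Mill and Pol [8]). *Every nondegenerate continuum is a continuous image of an HI continuum of the same weight.*

We also use these standard facts.

- *Boundary bumping.* If E is a proper open or closed subset of a continuum, then the closure of each component of E meets the boundary of E.
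- In an inverse limit of compact Hausdorff spaces, if K is closed and y ∉ K, then every sufficiently late coordinate of y lies outside the corresponding projection of K. In particular, inverse limits of HI continua are HI continua.
- If Ω is locally compact Hausdorff and C(Ω,X) has the compact-open topology, then a function Q → C(Ω,X) is continuous exactly when the associated function Q × Ω → X is continuous.

**Lemma 2.2.** *Let Y be a continuum, let S ⊂ Y be finite, and let (φₙ) be a sequence of maps from Y to HI continua. Suppose that whenever K is closed and y ∉ K ∪ S, we have φₙ(y) ∉ φₙ(K) for all large n. Then Y is HI.*

*Proof.* Suppose that subcontinua K₁ and K₂ meet and are not nested. Then K₁ ∖ K₂ and K₂ ∖ K₁ are nonempty relatively open subsets of nondegenerate continua. They are therefore infinite, and each contains a point outside S. For large n, the continua φₙ(K₁) and φₙ(K₂) meet and are not nested, a contradiction. ∎

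The next lemma is the familiar resolution of a point, as in the sin(1/x) curve.

**Lemma 2.3.** *Let X and Y be HI continua, with Y nondegenerate, and let y₀ ∈ Y. Let g: Y ∖ {y₀} → X be a map such that g(K ∖ {y₀}) is dense in X for every nondegenerate subcontinuum K containing y₀. Then*

$$Y_g=\operatorname{graph}(g)\cup(\{y_0\}\times X)\subset Y\times X$$

*is an HI continuum in which graph(g) is dense.*

*Proof.* The set $Y_g$ is closed and projects onto Y with connected fibres, so it is a continuum.

Let K be a nondegenerate subcontinuum containing y₀. By boundary bumping, every neighbourhood of y₀ contains a nondegenerate subcontinuum of K through y₀. So the closure of the graph over K ∖ {y₀} contains {y₀} × X. Taking K = Y gives the density assertion.

It also follows that every subcontinuum of $Y_g$ either lies in {y₀} × X or is the full preimage of a subcontinuum of Y. Two such continua are nested if they meet. ∎

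## 3. Laying continua end to end

Let C be a continuum and let x, x′ ∈ C. A *stem for C from x to x′* is a continuum A with distinct *ends* a⁻, a⁺ and a map τ: A → C such that:

- τ(a⁻) = x and τ(a⁺) = x′;
- every subcontinuum of A containing both ends is mapped onto C.

**Lemma 3.1.** *Stems always exist. If C is metrizable, A can be chosen metrizable.*

*Proof.* Let $\{c_\xi:\xi<\mu\}$ be dense in C, with μ countable if C is metrizable. Let Λ be the closed long line of length μ, obtained by inserting an interval between ξ and ξ+1 for each ordinal ξ < μ. Put

$$A=\bigcup_{\xi\le\mu}(C\times\{\xi\})\ \cup\ \bigcup_{\xi<\mu}(\{c_\xi\}\times[\xi,\xi+1])\subset C\times\Lambda .$$

This set is closed and projects onto Λ with connected fibres, so it is a continuum. Let τ be the first projection, and put a⁻ = (x,0) and a⁺ = (x′,μ). A subcontinuum containing both ends projects onto Λ, so it contains every $(c_\xi,\xi+\frac12)$. Its image in C is closed and dense. ∎

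**Lemma 3.2 (joining).** *Let H₋ and H₊ be HI continua, with maps φ₋ and φ₊ into a continuum G. There is an HI continuum J containing disjoint copies of H₋ and H₊, and a surjection J → G extending both maps. If H₋, H₊ and G are metrizable, J can be chosen metrizable.*

*Proof.* Choose $x_\pm\in H_\pm$. Let C₀ be a stem for G from φ₋(x₋) to φ₊(x₊). For k > 0, let $C_{\pm k}$ be a stem for $H_\pm$ from $x_\pm$ to $x_\pm$. Lay the $C_k$, k ∈ ℤ, end to end, and compactify with two points ±∞. Call the resulting continuum T.

We first construct an HI continuum Y and a surjection Y → T whose fibres over ±∞ are single points. Start with T₀ = T. Inductively, Tₙ consists of a middle continuum, namely the preimage of $C_{-n}\cup\dots\cup C_n$, and two unchanged tails, each attached at one point. By Theorem 2.1, some HI continuum Nₙ maps onto the middle continuum. Attach the tails to Nₙ at preimages of their attaching points. This defines $T_{n+1}$ and a surjection $T_{n+1}\to T_n$.

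Let Y be the inverse limit. Its fibres over ±∞ are single points, which we again call ±∞. Consider the maps $Y\to T_{n+1}\to N_n$, where the second map collapses each tail to its attaching point. If y ≠ ±∞, then for large n its coordinate in $T_{n+1}$ lies in Nₙ and is not an attaching point. So Lemma 2.2 applies, and Y is HI.

Define g₊: Y ∖ {+∞} → H₊ by projecting to T, using the stem maps on the $C_k$ with k > 0, and taking the value x₊ elsewhere. Let K be a nondegenerate subcontinuum of Y containing +∞. Its image in T is nondegenerate, so for large k this image meets $C_k$ in a continuum containing both ends. Hence g₊(K ∖ {+∞}) = H₊. Define g₋ symmetrically.

Two applications of Lemma 2.3 now give an HI continuum J in which the points ±∞ are replaced by $H_\pm$. It comes with coordinate maps $u_\pm:J\to H_\pm$. Map J to G by the stem map over C₀, by φ₊u₊ over the part of T to the right of C₀, and by φ₋u₋ over the part to the left. These definitions agree over the two ends of C₀ and give the required surjection. Every step preserves metrizability. ∎

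For a compact space S and a continuum P with a distinguished point t, put

$$\operatorname{Fan}(S,P)=(S\times P)/(S\times\{t\}).$$

We write its points as [s,p], and call the collapsed point the *root*.

**Lemma 3.3 (long chains).** *Let Z = [0,ζ] be a compact space of ordinals, and let P be an HI continuum with a distinguished point t. There are an HI continuum H, a point o ∈ H, and maps*

$$j:P\to H,\qquad \pi:H\to\operatorname{Fan}(Z,P),\qquad Z\times H\to H,\quad (z,x)\mapsto r_z(x),$$

*with the following properties:*

1. *π(o) is the root, and $r_z(o)=o$ for all z;*
2. *πj(p) = [ζ,p];*
3. *if π(x) = [η,p], then $\pi r_z(x)=[\min(\eta,z),p]$.*

*If ζ = 0, one can take H = P.*

*Proof.* Put $F_\xi=\operatorname{Fan}([0,\xi],P)$. These spaces form an inverse system under the retractions [η,p] ↦ [min(η,ξ),p]. At a limit ordinal δ, the space $F_\delta$ is the inverse limit of its predecessors.

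We construct increasing HI continua $H_\xi$, ξ ≤ ζ, with commuting retractions between them. We also construct maps $j_\xi:P\to H_\xi$ and $\pi_\xi:H_\xi\to F_\xi$ that commute with the retractions. The maps $\pi_\xi$ will extend one another, and $\pi_\xi j_\xi(p)=[\xi,p]$. Start with H₀ = P, o = t, and the obvious maps.

Given stage ξ, form $G=H_\xi\vee P$ by gluing $j_\xi(t)$ to t. Lemma 3.2 gives an HI continuum $H_{\xi+1}\supset H_\xi\sqcup P$ with a map to G extending the natural maps. Let $j_{\xi+1}$ be the inclusion of the new copy of P. Obtain the retraction onto $H_\xi$ and the map $\pi_{\xi+1}$ by composing with, respectively:

- the map $G\to H_\xi$ that is the identity on $H_\xi$ and $j_\xi$ on P;
- the map $G\to F_{\xi+1}$ that is $\pi_\xi$ on $H_\xi$ and p ↦ [ξ+1,p] on P.

The required commutation holds already on G. At limit stages take inverse limits, and embed the earlier spaces as eventually constant threads.

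Let H, j and π be the objects at stage ζ, and let $r_\xi$ be the retraction of H onto $H_\xi$. Only the joint continuity of r at a limit ordinal δ needs checking. For z ≤ δ, the point $r_z(x)$ lies in the inverse limit $H_\delta$. For fixed η < δ, its η-th coordinate equals $r_\eta(x)$ whenever η < z ≤ δ. This proves continuity. ∎

## 4. Paths and scaffolds

Fix Z = [0,ζ]. The space of *digits* is D = Z × {0,1}, and the two sets Z × {i} are its *halves*. Digits act continuously on Z by

$$(\eta,0)\cdot z=\eta,\qquad(\eta,1)\cdot z=\min(\eta,z).$$

A *path from level n* is a sequence $w=(z_k,d_k)_{k\ge n}$ in Z × D such that $z_k=d_k\cdot z_{k+1}$ for all k. We write $w_k$ for its tail from level k. A path from level n is determined by an arbitrary first digit and an arbitrary path from level n+1, so we write $w_n=(d_n,w_{n+1})$. Two paths belong to the same *class* if they agree from some level on. This is tail equivalence, as in a Bratteli diagram.

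A *rule* is a sequence Δ = (Δₙ) of nonempty clopen subsets of D such that Δₙ = D for infinitely many n. Such n are called *full*. A path is *Δ-admissible* if $d_k\in\Delta_k$ for all large k. Let 𝒞(Δ) be the set of classes of Δ-admissible paths.

Let Ωₙ(Δ) be the set of Δ-admissible paths from level n. It is the increasing union, over l ≥ n, of the sets

$$\Omega_{n,l}=\{w:\ d_k\in\Delta_k\text{ for all }k\ge l\}.$$

In the product topology these sets are compact, and they are nonempty by compactness. Each is clopen in the next. Topologize Ωₙ(Δ) by declaring each $\Omega_{n,l}$ an open subspace. Then Ωₙ(Δ) is locally compact, σ-compact, Hausdorff and totally disconnected, and

$$\Omega_n(\Delta)=D\times\Omega_{n+1}(\Delta).$$

Write Δ′ ≤ Δ if Δ′ₙ ⊂ Δₙ for all but finitely many n. In that case the inclusion Ωₙ(Δ′) → Ωₙ(Δ) is continuous.

Add an isolated point ⊥ to D. Let M be the set of self-maps of D ∪ {⊥} that fix ⊥ and whose restriction to each half is either

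- constant, with value in D ∪ {⊥}, or
- of the form (η,i) ↦ (min(η,z),i) for some z ∈ Z.

The set M contains the identity and is closed under composition. It is compact, being continuously parametrized by (D ⊔ {⊥} ⊔ Z)².

**Definition.** A *Δ-scaffold* on a continuum X consists of continua Bₙ ⊂ C(Ωₙ(Δ),X) and elements eₙ ∈ Bₙ, for n ≥ 0, satisfying (S1)–(S3) below. For b ∈ Bₙ we use the convention $b(\bot,w)=e_{n+1}(w)$, and we write Bₙ(w) = {b(w) : b ∈ Bₙ}.

- **(S1)** If b ∈ Bₙ and d ∈ D, then $b(d,\cdot)\in B_{n+1}$.
- **(S2)** If b ∈ Bₙ and m ∈ M, then the function $b^m(d,w)=b(m(d),w)$ belongs to Bₙ.
- **(S3)** For each w ∈ Ω₀(Δ), the set $\bigcup_n B_n(w_n)$ is dense in X.

By (S1), the union in (S3) is increasing. It therefore depends only on the class c of w. We call it the *leaf* L(c).

By (S2), Bₙ contains the function $v_n(d,w)=e_{n+1}(w)$. If Δ′ ≤ Δ, restricting all the functions turns a Δ-scaffold into a Δ′-scaffold.

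Every continuum X has a Δ-scaffold. Let Bₙ ≅ X × X consist of the functions whose value depends only on the half containing the first digit, and let every eₙ be constant at one fixed point of X.

## 5. The extension step

**Proposition 5.1.** *Let X be an HI continuum with a Δ-scaffold (Bₙ,eₙ). There are an HI continuum X′ ⊋ X, a retraction ρ: X′ → X, a Δ-scaffold (B′ₙ,e′ₙ) on X′ with leaves L′(c), and a function*

$$\operatorname{ad}:U=X'\setminus X\to\mathcal C(\Delta),$$

*called the address, such that:*

1. *ρ∘B′ₙ = Bₙ and ρ∘e′ₙ = eₙ;*
2. *L′(c) ⊂ U, and every point of L′(c) has address c;*
3. *ρ(y) ∈ L(ad(y)) for every y ∈ U;*
4. *ad is constant on each continuum contained in U.*

*If Z = {0} and X is metrizable, X′ can be chosen metrizable.*

*Proof.* We build an HI continuum Y with a point ∞ and then replace ∞ by X, using Lemma 2.3.

### Step 1. Blocks

Choose a stem τₙ: Aₙ → Bₙ from eₙ to vₙ, with ends $a_n^\pm$. Choose a map ℓₙ: Aₙ → [n,n+1] sending $a_n^-$ to n and $a_n^+$ to n+1.

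We construct HI continua Pₙ, points oₙ, tₙ ∈ Pₙ, surjections θₙ: Pₙ → Bₙ, and *height* maps hₙ: Pₙ → [0,n+1], such that

$$\theta_n(o_n)=e_n,\qquad\theta_n(t_n)=v_n,\qquad h_n(t_n)=n+1 .$$

Let P₀ be an HI continuum mapping onto A₀. Choose o₀ and t₀ over $a_0^-$ and $a_0^+$. Obtain θ₀ and h₀ by composing with τ₀ and ℓ₀.

Given Pₙ, use tₙ as its distinguished point and put

$$F_n=\operatorname{Fan}(Z,P_n),\qquad W_n=\operatorname{Fan}(D,P_n)=F_n\vee F_n .$$

Apply Lemma 3.3 to Pₙ. Call the resulting continuum Hₙ, and keep the names o, j, π, r for the other data. Take two copies $H_n^0$ and $H_n^1$ of Hₙ, and glue them at o to form Vₙ. Applying π on each copy gives a map Vₙ → Wₙ, with $H_n^i$ corresponding to the half Z × {i}.

By Lemma 3.2 there is an HI continuum $R_n\supset H_n^0\sqcup H_n^1$ with a map Rₙ → Vₙ extending the natural maps. Glue $a_{n+1}^-$ to the wedge point of Vₙ. Applying Lemma 3.2 to Rₙ and a single point gives an HI continuum $P_{n+1}\supset R_n\sqcup\{t_{n+1}\}$ and a surjection

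$$q:P_{n+1}\to V_n\vee A_{n+1}$$

that extends Rₙ → Vₙ and sends $t_{n+1}$ to $a^+_{n+1}$. Composing with Vₙ → Wₙ gives

$$\bar q:P_{n+1}\to W_n\vee A_{n+1}.$$

Let $o_{n+1}$ be the point o of $H_n^0$. Define $\theta_{n+1}$ and $h_{n+1}$ as follows.

| $\bar q(x)$ | $\theta_{n+1}(x)$ | $h_{n+1}(x)$ |
|---|---|---|
| $[d,p]$ with $d\in\Delta_n$ | $\theta_n(p)(d,\cdot)$ | $h_n(p)$ |
| $[d,p]$ with $d\notin\Delta_n$ | $\theta_n(p)(d,\cdot)$ | $n+1$ |
| $a\in A_{n+1}$ | $\tau_{n+1}(a)$ | $\ell_{n+1}(a)$ |

The three cases are closed, because Δₙ is clopen. They overlap only over the root, where the values are $e_{n+1}$ and n+1. So both maps are continuous. The map $\theta_{n+1}$ takes values in $B_{n+1}$ by (S1), and it is onto because q and $\tau_{n+1}$ are onto.

Finally, define sₙ: D × Pₙ → Rₙ by letting sₙ((η,i),p) be the point $r_\eta j(p)$ of $H_n^i$. By Lemma 3.3, for **all** d ∈ D,

$$\bar q\,s_n(d,p)=[d,p],\qquad \theta_{n+1}(s_n(d,p))=\theta_n(p)(d,\cdot).\tag{1}$$

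### Step 2. The inverse sequence

Let Yₙ = Fₙ ∨ [n+1,∞], where the root is glued to the end n+1 of the compact interval. Define $f_n:Y_{n+1}\to Y_n$ to be the identity on [n+2,∞], and put

$$f_n[z,x]=\begin{cases}[d\cdot z,\,p]&\text{if }\bar q(x)=[d,p]\text{ with }d\in\Delta_n,\\ h_{n+1}(x)\in[n+1,n+2]&\text{in the other two cases of the table.}\end{cases}$$

The formulas agree on overlaps, so fₙ is continuous. Let Y be the inverse limit of this sequence.

Give [z,p] ∈ Fₙ the height hₙ(p), and give each point of the interval its own value as height. The maps fₙ preserve height, so we obtain a map h: Y → [0,∞]. Exactly one point has infinite height. Call it ∞, and put U = Y ∖ {∞}.

*The continuum Y is HI.* Let n be full. Define a map $Y_{n+1}\to H_n$ by sending the interval to o and putting

$$[z,x]\mapsto\begin{cases}q(x)&\text{if }q(x)\in H_n^0,\\ r_z(q(x))&\text{if }q(x)\in H_n^1,\\ o&\text{if }q(x)\in A_{n+1}.\end{cases}$$

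This is continuous because $r_z(o)=o$. Let φₙ: Y → Hₙ be its composite with the projection to $Y_{n+1}$.

By Lemma 3.3(3) and the definition of the digit action, πφₙ is the projection Y → Yₙ followed by the collapse of the interval to the root. If y ∈ U, then for large n the coordinate yₙ is a non-root point of Fₙ. Hence Lemma 2.2 applies along the full levels, with S = {∞}.

### Step 3. Addresses and the map to X

Suppose h(y) < n+1. For each k ≥ n we can write, uniquely, $y_k=[z_k,p_k]$ with $p_k\ne t_k$. Since $h_{k+1}(p_{k+1})<k+1$, there is a unique $d_k\in\Delta_k$ such that

$$\bar q(p_{k+1})=[d_k,p_k],\qquad z_k=d_k\cdot z_{k+1}.$$

This defines a point pₙ(y) = pₙ of Pₙ and a path $w_n(y)=(z_k,d_k)_{k\ge n}$ in $\Omega_{n,n}$. Both depend continuously on y in the open set {h < n+1}.

Let ad(y) be the class of wₙ(y). Height is bounded on any continuum contained in U, and $\Omega_{n,n}$ is totally disconnected. So ad is constant on each such continuum.

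Define

$$g(y)=\theta_n(p_n(y))\big(w_n(y)\big).$$

By the table, replacing n by n+1 does not change this value. Thus g: U → X is a well-defined map, and g(y) ∈ L(ad(y)).

### Step 4. Continua through ∞ have dense image

Let K be a subcontinuum of Y containing ∞ and a point y ∈ U. We show that g(K ∖ {∞}) contains L(ad(y)), which is dense by (S3).

Fix n > h(y), and use the notation of Step 3 for y. Let K′ be the component of y in K ∩ {h ≤ n+3/2}. By boundary bumping, K′ contains a point of height n+3/2. The maps $p_{n+1}(\cdot)$ and $w_{n+1}(\cdot)$ are defined on K′, and the second is constant there.

The continuum

$$N=\bar q\big(p_{n+1}(K')\big)\subset W_n\vee A_{n+1}$$

contains [dₙ,pₙ] and a point of $A_{n+1}$, so it contains the root. Consider the component of [dₙ,pₙ] in N minus the root. Since D is totally disconnected, this component lies in the copy of Pₙ indexed by dₙ. By boundary bumping, its closure contains the root. Hence there is a subcontinuum N′ ⊂ Pₙ containing pₙ and tₙ such that [dₙ,p] ∈ N for every p ∈ N′.

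Since hₙ(pₙ) < n, we have $\bar q(p_n)\in W_{n-1}$, whereas $\bar q(t_n)=a_n^+$. So $\bar q(N')$ meets Aₙ in a continuum containing both ends. By the definition of a stem, θₙ(N′) = Bₙ.

For p ∈ N′, choose y′ ∈ K′ with $\bar q(p_{n+1}(y'))=[d_n,p]$. Then

$$g(y')=\theta_n(p)\big(d_n,w_{n+1}(y)\big)=\theta_n(p)\big(w_n(y)\big).$$

Thus g(K′) ⊃ Bₙ(wₙ(y)). This holds for every n > h(y), which proves the claim.

### Step 5. Lifting the blocks

Let p ∈ Pₙ and $w=(z_k,d_k)_{k\ge n}\in\Omega_{n,l}$. Put $p^n=p$ and $p^{k+1}=s_k(d_k,p^k)$. By (1),

$$f_k[z_{k+1},p^{k+1}]=[z_k,p^k]\qquad(k\ge l).$$

These coordinates determine a point ψₙ(p,w) ∈ Y of height at most l+1. The point does not depend on the choice of l, and it varies continuously on $P_n\times\Omega_{n,l}$. We obtain maps ψₙ: Pₙ × Ωₙ(Δ) → U with

$$\psi_n\big(p,(d,w)\big)=\psi_{n+1}\big(s_n(d,p),w\big).\tag{2}$$

In particular, U is nonempty.

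For y = ψₙ(p,w) as above, Step 3 recovers $p_{l+1}(y)=p^{l+1}$ and $w_{l+1}(y)=w_{l+1}$. Repeated use of (1) therefore gives

$$g\,\psi_n(p,w)=\theta_n(p)(w),\qquad \operatorname{ad}\psi_n(p,w)=\text{the class of }w.\tag{3}$$

By Steps 2 and 4 and Lemma 2.3, $X'=Y_g$ is an HI continuum. Identify {∞} × X with X, and identify the graph of g with U. The second projection is a retraction ρ: X′ → X that equals g on U. Conclusions 3 and 4 now follow from Step 3.

### Step 6. The new scaffold

We first define a continuum Γₙ ⊂ C(D,Rₙ). For x ∈ Hₙ and u ∈ Rₙ, put

$$\gamma_x(\eta,i)=r_\eta(x)\in H_n^i,\qquad \delta_u(\eta,0)=o_{n+1},\qquad\delta_u(\eta,1)=u .$$

The families $\{\gamma_x\}$ and $\{\delta_u\}$ are continua. They meet, because $\gamma_o=\delta_u$ when u is the point o of $H_n^1$. Their union Γ is thus a continuum. It contains the constant function $o_{n+1}$ and each function $s_n(\cdot,p)=\gamma_{j(p)}$.

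Extend each γ ∈ C(D,Rₙ) by $\gamma(\bot)=o_{n+1}$, and put

$$\Gamma_n=\{\gamma\circ m:\gamma\in\Gamma,\ m\in M\}.$$

This set is compact and contains Γ. It is connected, because each continuum Γ∘m contains the constant function $o_{n+1}$. It is also closed under precomposition with elements of M.

Let [⊥,p] denote the root of Wₙ. We claim that for each γ ∈ Γₙ there are m ∈ M and p ∈ Pₙ such that

$$\bar q\,\gamma(d)=[m(d),p]\quad\text{for all }d.\tag{4}$$

For $\gamma_x$, write π(x) = [z,p] and take m(η,i) = (min(η,z),i). For $\delta_u$, write $\bar q(u)=[d',p]$ and let m be ⊥ on half 0 and d′ on half 1. Property (4) is preserved by precomposition with M, so the claim follows.

Now define

$$b_\gamma(d,w)=\psi_{n+1}(\gamma(d),w),\qquad B'_n=\{b_\gamma:\gamma\in\Gamma_n\},\qquad e'_n=\psi_n(o_n,\cdot).$$

The set B′ₙ is a continuum in C(Ωₙ(Δ),X′). By (2), it contains ψₙ(p,·) for every p ∈ Pₙ, and in particular it contains e′ₙ. We check the three axioms.

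*(S1).* We have $b_\gamma(d,\cdot)=\psi_{n+1}(\gamma(d),\cdot)\in B'_{n+1}$.

*(S2).* We have $(b_\gamma)^m=b_{\gamma\circ m}$.

*(S3).* Let $w=(z_k,d_k)_{k\ge0}$ be admissible, and let n be large and full. The leaf of w contains $\psi_{n+1}(P_{n+1}\times\{w_{n+1}\})$. Since

$$f_n\big[z_{n+1},s_n((\eta,0),p)\big]=[\eta,p],$$

the projection of this leaf to Yₙ contains Fₙ. Each point of U has its n-th coordinate in Fₙ for all large n. So the leaf is dense in U, which is dense in X′.

Conclusion 2 follows from (3). For conclusion 1, equation (3) gives ρ∘ψₙ(p,·) = θₙ(p). Hence ρ∘e′ₙ = eₙ and ρ∘B′ₙ ⊃ Bₙ. Conversely, if γ satisfies (4), then (3) and the table give

$$\rho\,b_\gamma(d,w)=\theta_{n+1}(\gamma(d))(w)=\theta_n(p)(m(d),w).$$

Thus $\rho\circ b_\gamma=\theta_n(p)^m$, which belongs to Bₙ by (S2).

Finally, suppose Z = {0} and X is metrizable. Each Bₙ is metrizable, because Ωₙ(Δ) is locally compact and σ-compact. By Theorem 2.1 and Lemmas 3.1–3.3, all the continua in the construction can then be chosen metrizable. ∎

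## 6. The long inverse limit

**Theorem 6.1.** *Let λ be an ordinal of uncountable cofinality. Let $(\Delta^\alpha)_{\alpha<\lambda}$ be rules with $\Delta^\beta\le\Delta^\alpha$ whenever α < β, and put*

$$\mathcal S=\bigcap_{\alpha<\lambda}\mathcal C(\Delta^\alpha).$$

*Then every HI continuum X₀ is a retract of an HI continuum with exactly $1+|\mathcal S|$ composants.*

*Proof.* We construct strictly increasing HI continua $X_\alpha$, α < λ, with commuting retractions $\rho_\alpha^\beta:X_\beta\to X_\alpha$. Each $X_\alpha$ will carry a $\Delta^\alpha$-scaffold $(B_n^\alpha,e_n^\alpha)$, with leaves $L_\alpha(c)$, such that for α < β

$$\rho_\alpha^\beta\circ B_n^\beta=B_n^\alpha|_{\Omega_n(\Delta^\beta)},\qquad \rho_\alpha^\beta\circ e_n^\beta=e_n^\alpha|_{\Omega_n(\Delta^\beta)}.\tag{5}$$

Give X₀ the scaffold described at the end of §4.

At a successor stage, apply Proposition 5.1 to $X_\alpha$ and $\Delta^\alpha$, and restrict the new scaffold to $\Delta^{\alpha+1}$. Write $U_\alpha=X_{\alpha+1}\setminus X_\alpha$. Points of $U_\alpha$ have addresses in $\mathcal C(\Delta^\alpha)$.

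At a limit stage δ, let $X_\delta$ be the inverse limit of the earlier spaces, which embed in it as eventually constant threads. Restrict all the earlier scaffolds to $\Delta^\delta$. By (5), the restricted continua $B_n^\alpha$ form an inverse system with surjective bonding maps. Let $B_n^\delta$ be its limit. This is a continuum in

$$\varprojlim_{\alpha<\delta} C(\Omega_n(\Delta^\delta),X_\alpha)=C(\Omega_n(\Delta^\delta),X_\delta).$$

Let $e_n^\delta$ be the thread of the $e_n^\alpha$. Then (5) holds by compactness, and (S1) and (S2) hold coordinatewise. Each leaf projects onto a dense leaf in every earlier space, which gives (S3).

Let X be the inverse limit of the whole system. It is an HI continuum that contains each $X_\alpha$ as a proper subcontinuum and retracts onto X₀.

*Classifying points.* Let $x=(x_\alpha)\in X$. Suppose that $x_{\beta+1}$ lies in $U_\beta$ and has address c. By Proposition 5.1(3), $x_\beta\in L_\beta(c)$. By (5), $x_{\alpha+1}\in L_{\alpha+1}(c)$ for every α < β. By Proposition 5.1(2), each such $x_{\alpha+1}$ lies in $U_\alpha$ and has address c. So exactly one of the following holds.

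- For all large α we have $x_{\alpha+1}\in X_\alpha$. Then the thread is eventually constant, and x belongs to $E=\bigcup_\alpha X_\alpha$.
- There is a single class c such that, for every α, the point $x_{\alpha+1}$ lies in $U_\alpha$ and has address c. Necessarily $c\in\mathcal S$. Let $E_c$ be the set of these x.

We show that E and the sets $E_c$, $c\in\mathcal S$, are exactly the composants.

*Each set is an increasing union of proper subcontinua.* This is clear for E. For $c\in\mathcal S$, choose a path w in c from level 0, and put

$$K_n=\{x\in X:\ x_\alpha\in B_n^\alpha(w_n)\text{ for all }\alpha\}.$$

By (5), Kₙ is an inverse limit of continua, so it is a continuum. The Kₙ increase with n. They lie in $E_c$ by Proposition 5.1(2), so they are proper and $E_c$ is nonempty.

If $x\in E_c$, then $x_\alpha\in L_\alpha(c)$ for every α. Since λ has uncountable cofinality, there is one n such that $x_\alpha\in B_n^\alpha(w_n)$ for cofinally many α. By (5), this then holds for all α. Hence $E_c=\bigcup_nK_n$.

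*No proper subcontinuum meets two of the sets.* Suppose a subcontinuum K meets some $E_c$ and also its complement. For all large α, the projection of K to $X_{\alpha+1}$ meets $U_\alpha$. It also contains either a point of $X_\alpha$ or two points with different addresses. By Proposition 5.1(4), it meets $X_\alpha$ in both cases.

Since $X_{\alpha+1}$ is HI, this projection contains $X_\alpha$. Retracting, we see that K projects onto $X_\alpha$ for all large α. Therefore K = X. ∎

## 7. Proofs of the main results

Write I ⊂\* J when I ∖ J is finite.

**Proof of Theorem A for κ ≥ 2.** Put ζ = κ − 2 if κ is finite, and let ζ be the ordinal κ + 1 if κ is infinite. Then 1 + |Z| = κ, and ζ is isolated in Z. The digit ι = (ζ,1) is therefore isolated in D, and it acts as the identity on Z.

Choose a tower: a ⊂\*-decreasing sequence $(I_\alpha)_{\alpha<\lambda}$ of infinite subsets of ℕ such that no infinite set is almost contained in all of them. Towers exist by transfinite recursion, and diagonalization shows that λ has uncountable cofinality. Put

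$$\Delta_n^\alpha=\begin{cases}D&\text{if }n\in I_\alpha,\\ \{\iota\}&\text{otherwise.}\end{cases}$$

These are decreasing rules. A path is admissible for all of them exactly when {n : dₙ ≠ ι} is almost contained in every $I_\alpha$, that is, when this set is finite. Such paths are exactly those that are eventually constant with value (z,ι) for some z ∈ Z. Hence $|\mathcal S|=|Z|$, and Theorem 6.1 gives exactly κ composants. ∎

**Proof of Theorem A for κ = 1.** Take Z = {0}, so that paths are just binary sequences. By Hausdorff's gap theorem [14], there are ⊂\*-increasing sequences $(I_\alpha)_{\alpha<\omega_1}$ and $(J_\alpha)_{\alpha<\omega_1}$ of subsets of ℕ, with $I_\alpha\cap J_\alpha=\emptyset$, that cannot be separated. This means that no set almost contains every $I_\alpha$ and is almost disjoint from every $J_\alpha$.

Each $I_\alpha\cup J_\alpha$ has infinite complement, since otherwise $I_\alpha$ would separate the gap. Let $\Delta_n^\alpha$ be {1} for $n\in I_\alpha$, {0} for $n\in J_\alpha$, and {0,1} otherwise. These are decreasing rules. A path admissible for all of them would be the characteristic function of a separating set. So $\mathcal S$ is empty, and Theorem 6.1 gives exactly one composant. ∎

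**Proof of Theorem B.** Run the preceding construction with X₀ a single point. By Proposition 5.1, and because countable inverse limits preserve metrizability, all the $X_\alpha$ with α < ω₁ can be taken metrizable. Thus $X=\bigcup_\alpha X_\alpha$ has weight at most ℵ₁. It is not metrizable, by [9], so its weight is ℵ₁.

A subcontinuum of X meets every sufficiently late $X_\alpha$, and so is comparable with it. If the subcontinuum is proper, it cannot contain all of them. It therefore lies in one of them and is metrizable.

If $x\in X_\alpha$, the classification of points in §6 shows that x is the only point of X with (α+1)-th coordinate x. Hence {x} is a $G_\delta$ set, and the compact space X is first countable. ∎

**Proof of Corollary C.** Let X be as in Theorem B. The first assertion follows by Anderson's observation [1], which we recall. Given x ≠ p in X, choose a proper subcontinuum K containing both. Since X is HI, every subcontinuum containing x and missing p lies in K. So p is not a non-block point.

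For the second assertion, glue two copies X¹ and X² of X at a point x. Every subcontinuum meeting both X¹ ∖ {x} and X² ∖ {x} contains x, so x is not a shore point.

Let p ∈ X¹ ∖ {x}, and choose a proper subcontinuum K of X¹ containing x and p. Suppose a subcontinuum C meets the two open sets X¹ ∖ K and X² ∖ {x}. Then C ∩ X¹ is a continuum that contains x and is not contained in K. It therefore contains K, and hence p. So p is not a shore point. The same argument applies to the points of X². ∎

## References

1. D. Anderson, *Continuum without non-block points*, arXiv:2007.09168.
2. D. Anderson, *Separable indecomposable continuum with exactly one composant*, arXiv:2007.09807.
3. D. Anderson, *The shore point existence problem is equivalent to the non-block point existence problem*, arXiv:2007.09234.
4. T. Banakh and A. Blass, *The number of near-coherence classes of ultrafilters is either finite or 2^𝔠*, in: Set Theory (Centre de Recerca Matemàtica, Barcelona, 2003–2004), 2006, 257–273.
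5. D. P. Bellamy, *Indecomposable continua with one and two composants*, Fund. Math. 101 (1978), 129–134.
6. A. Blass, *Near coherence of filters. II*, Trans. Amer. Math. Soc. 300 (1987), 557–581.
7. J. P. Boroński, G. Gruenhage and G. Kozlowski, *1/κ-homogeneous long solenoids*, arXiv:1412.8508.
8. K. P. Hart, J. van Mill and R. Pol, *Remarks on hereditarily indecomposable continua*, arXiv:math/0010234, §4.3.
9. S. Mazurkiewicz, *Sur les continus indécomposables*, Fund. Math. 10 (1927).
10. H. Mildenberger, *Exactly two and exactly three near-coherence classes*, author's manuscript, Universität Freiburg.
11. M. Smith, *Generating large indecomposable continua*, Pacific J. Math. 62 (1976).
12. M. Smith, *Large indecomposable continua with only one composant*, Pacific J. Math. 86 (1980).
13. M. Smith, *A hereditarily indecomposable Hausdorff continuum with exactly two composants*, Topology Proc. 9 (1984).
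14. F. Hausdorff, *Summen von ℵ₁ Mengen*, Fund. Math. 26 (1936), 241–255.
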